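\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Load Balancing with Known Durations:\\ Tight Bounds and a Threshold in the Number of Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online load balancing of temporary jobs on $m$ unrelated machines, where each job announces its duration, an integer at most $D$, when it arrives. Since 1993 the best known competitive ratio for the maximum load has been $O(\log m+\log D)$. The best lower bound in terms of $D$ was $\Omega(\sqrt{\log D/\log\log D})$.

We improve both bounds. The optimal ratio, deterministic or randomized, is $\Theta(\log D/\log\log D)$ whenever $\log^2D\le m\le 2^{(\log D)^{1/2-\varepsilon}}$. The same holds for restricted assignment and for routing. On unrelated machines the exponent $1/2$ is sharp. For every fixed $k$, the ratio is $\Omega(\log D/\log^{(k+1)}D)$ once $\log m\ge(\log D)^{1-1/k+\varepsilon}$, where $\log^{(k)}$ is the $k$-fold logarithm. The ratio reaches $\Theta(\log D)$ already for some $m=D^{o(1)}$.
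\end{abstract}

\section{Introduction}

In online load balancing, jobs arrive one at a time, and each must be placed at once and irrevocably on one of $m$ machines. On unrelated machines, job $j$ adds a load $p_{ij}$ to machine $i$ if it is placed there. In the restricted assignment model, a job has one size and a set of eligible machines. The objective is the maximum load. If jobs never leave, the optimal competitive ratio is $\Theta(\log m)$ in both models~\cite{ANR95,AAFPW97}.

Departures make the problem much harder. With no information about durations, the ratio is $\Theta(\sqrt m)$ for restricted assignment~\cite{ABK94,AKPPW97} and $\Omega(m/\log m)$ for unrelated machines~\cite{AAER03}. Azar, Kalyanasundaram, Plotkin, Pruhs and Waarts~\cite{AKPPW97} therefore studied the \emph{clairvoyant} model, in which a job reveals its duration on arrival. For durations between $1$ and $D$ they gave an $O(\log m+\log D)$-competitive algorithm. Armon, Azar, Epstein and Regev~\cite{AAER03} showed that some dependence on $D$ is needed, by proving a lower bound of $\Omega(\sqrt{\log D/\log\log D})$.

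Azar, Buchbinder and Epshtein~\cite{ABE25} recently extended these results to durations that are only predicted. Their bounds inherit the quadratic gap in $\log D$, and they point out that it is open even when the predictions are perfect. That question is the subject of this paper: how well can an algorithm do if it knows every duration?

\subsection{Our Results}

Our main result is that the classical upper bound is not optimal. It can be beaten as soon as $\log D$ grows faster than $\log^2m$.

\begin{theorem}\label{thm:upper}
For every sufficiently large integer $K$ there is a deterministic algorithm for unrelated machines with known durations whose competitive ratio is
\begin{equation}\label{eq:K}
O\Big(\frac{\log D}{\log K}+K^{69}\log^2m\Big).
\end{equation}
Consequently, there is a deterministic algorithm with ratio
\begin{equation}\label{eq:main}
O\Big(\frac{\log (mD)}{\log(2+\log D/\log^2m)}\Big).
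\end{equation}
Both bounds also hold for routing in a network with $m$ edges and edge-dependent loads.
\end{theorem}

Next we improve the lower bound quadratically. Our lower bounds hold for randomized algorithms against an oblivious adversary. Since they use exact durations, they also apply in the prediction model of~\cite{ABE25}.

\begin{theorem}\label{thm:lower}
Every online algorithm with known durations has competitive ratio
$\Omega(\min\{\sqrt m,\ \log D/\log\log D\})$,
even if each job has unit size and two eligible machines.
\end{theorem}

\begin{corollary}\label{cor:tight}
Fix $\varepsilon>0$ and let $\log^2D\le m\le 2^{(\log D)^{1/2-\varepsilon}}$. For restricted assignment, unrelated machines and routing, the optimal competitive ratio is $\Theta(\log D/\log\log D)$.
\end{corollary}

For restricted assignment with $m<\log^2D$, Theorem~\ref{thm:lower} is also tight, by Theorem~\ref{thm:upper} and the $O(\sqrt m)$ algorithm of~\cite{AKPPW97}.

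One might expect Corollary~\ref{cor:tight} to remain true until the $\Omega(\log m)$ bound takes over. Our last theorem shows that it fails much earlier, at $\log m=(\log D)^{1/2+o(1)}$.

\begin{theorem}\label{thm:stairs}
Fix an integer $k\ge2$ and $\varepsilon>0$. If $\log m\ge(\log D)^{1-1/k+\varepsilon}$, then every online algorithm for unrelated machines with known durations has competitive ratio $\Omega(\log D/\log^{(k+1)}D)$. If $\log m\ge(\log D)^{1-1/(2\log^*D)}$, the ratio is $\Omega(\log D)$.
\end{theorem}

The case $k=2$ shows that the term $\log^2m$ in~\eqref{eq:K} cannot be replaced by $\log^{2-\varepsilon}m$. The table summarizes the bounds for unrelated machines with $m\ge\log^2D$. A gap of $\log^{(k+1)}D$ remains in the middle row.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
$\log m$ & lower bound & upper bound\\ \hline
$\le(\log D)^{1/2-\varepsilon}$ & $\log D/\log\log D$ & $\log D/\log\log D$\\
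between $(\log D)^{1-1/k+\varepsilon}$ and $\log D$ & $\log D/\log^{(k+1)}D$ & $\log D$ \cite{AKPPW97}\\
$\ge(\log D)^{1-1/(2\log^*D)}$ & $\log(mD)$ & $\log(mD)$ \cite{AKPPW97}
\end{tabular}
\end{center}

\subsection{Our Techniques}

The algorithm of~\cite{AKPPW97} prices each machine at each future time exponentially in its load, as in~\cite{AAFPW97}. Prices range over a factor $\mathrm{poly}(mD)$, and the analysis needs the base of the exponential to be a constant. We would like to use a large base $K$.

We group the jobs by time scale and treat recent arrivals separately from older jobs. For the older jobs, a very flat potential reduces the maximum load to a \emph{linear} cost, namely a weighted average of the loads. This reduction is the source of the term $\log^2m$. The recent jobs of one scale are all alive together. We balance their maximum load against their linear cost with a multiplier that grows by a factor $K$ at a time.

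Such large jumps can waste $K$ times what the optimum pays. This is harmless at scales where the optimum pays little. The optimum has linear cost at most $1$ at any moment, so it can be paying much at only a few scales. At those scales we switch the multiplier off.

The main difficulty is that the algorithm does not know the optimum. It can only consult the best solution for the jobs seen so far, and that solution keeps changing. The analysis has to deal with about $1/\eta$ different solutions, for a small parameter $\eta$, each paying $O(\eta)$ in its own period. Adding these payments up gives nothing. Lemma~\ref{lem:key} shows that the total effect is nevertheless $O(\sqrt\eta)$.

Theorem~\ref{thm:lower} comes from a short recursion. Theorem~\ref{thm:stairs} feeds this recursion into itself. We offer a heavily loaded machine a chain of jobs whose alternatives are geometrically more expensive. If the algorithm keeps refusing, we can simulate any other adversary while charging the algorithm many times what the optimum pays. This turns a loss of a factor $\lambda$ against $\log D$ into a loss of $O(\log\lambda)$.

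\subsection{Related Work}

Our adversaries load a machine while the optimum keeps it empty, as in the lower bounds of~\cite{ABK94,MP97,AAER03}. Sequences of requests with geometrically growing value or duration are standard in admission control~\cite{AAP93}. Exponential prices together with a guessed cost budget appear in online machine activation~\cite{ABFP13}.

Known durations are a special case of online vector scheduling, with one dimension for each time slot. With $d$ dimensions on unrelated machines, that problem has ratio $\Theta(\log m+\log d)$~\cite{MRT13,IKKP19}. Theorem~\ref{thm:upper} relies on the extra structure of time intervals. Known durations have also been studied for throughput objectives~\cite{AAP93,EFKN25} and for dynamic bin packing~\cite{AV17}. Another way to cope with departures is to allow jobs to be reassigned~\cite{AAPW01,KLS22}.

\section{Preliminaries}

Time is divided into slots $1,2,\ldots$. Job $j$ arrives at an integer time $t_j\ge0$, announces its duration $d_j\in\{1,\ldots,D\}$, and is alive in slots $t_j+1,\ldots,t_j+d_j$. Several jobs may arrive at the same time, one after another. A job \emph{starts} in a set of slots if that set contains slot $t_j+1$.

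We prove the upper bound in a more general model. Job $j$ comes with a finite set of \emph{options}, which are vectors in $\mathbb R_+^m$, and the algorithm chooses one of them, denoted $p_j$. On unrelated machines each option is supported on one machine. In routing each option is supported on a path. The load vector $\ell(\tau)$ is the sum of $p_j$ over the jobs alive in slot $\tau$. The objective is $\max_\tau\|\ell(\tau)\|_\infty$, and $\OPT$ is its offline optimum.

We assume $m\ge2$. Logarithms are to base $2$, $a^+=\max\{a,0\}$, and $\exp$ acts on vectors coordinatewise. We often use the inequality $\exp(a)\le1+2a$ for $a\in[0,1]$.

\section{Upper Bounds}

This section proves Theorem~\ref{thm:upper}. We work under two assumptions, which are removed in Section~\ref{sec:remove}.
\begin{enumerate}
\item $\OPT\le1$, and every option with a coordinate above $1$ has been deleted.
\item $D$ is known. Every job is alive in at least two slots, and only within slots $1,\ldots,4D$.
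\end{enumerate}
Let $K$ be a sufficiently large integer. No hidden constant depends on $K$. Set
\[
\eta=K^{-8},\qquad \theta=K^{17},\qquad S=K^{34},\qquad H=\theta\lceil\log m\rceil,\qquad N=K^H .
\]

\subsection{Reduction to a Linear Cost}

A \emph{window} of level $s$ is a set of slots $\{aN^s+1,\ldots,(a+1)N^s\}$, where $a\ge0$ is an integer. The \emph{home} of a job is the smallest window that contains all its slots. The level of a home is between $1$ and $nS$, where $n=\lceil\log(4D)/(S\log N)\rceil$.

For $1\le k\le n$, \emph{band} $k$ consists of the levels $(k-1)S+1,\ldots,kS$. Let $Q$ be a window of level $kS$. The \emph{instance} of $Q$ consists of the jobs whose home lies inside $Q$ and has its level in band $k$. Every job belongs to exactly one instance. The \emph{steps} of $Q$ are its subwindows of level $(k-1)S$. For a step $Q'$ we define two vectors:
\begin{itemize}
\item $\mathrm{new}(Q')$ is the sum of $p_j$ over the jobs of the instance that start in $Q'$;
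\item $\mathrm{old}(Q')$ is the sum of $p_j$ over those that start before $Q'$ and are alive in some slot of $Q'$.
\end{itemize}

\begin{lemma}\label{lem:band}
Let $\Gamma=2K^{18}SH$. Given a probability vector $w\in\mathbb R_+^m$ at the beginning of $Q$, an online algorithm can serve the instance of $Q$ so that every step $Q'$ satisfies
\[
\|\mathrm{new}(Q')\|_\infty=O(SH),\qquad \ip{w}{\mathrm{old}(Q')}\le4SH,\qquad \|\mathrm{old}(Q')\|_\infty\le\Gamma .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper} under the assumptions]
We run the algorithm of Lemma~\ref{lem:band} on every instance. The top window gets the uniform vector. If $Q$ has the vector $w$, then its step $Q'$ gets the probability vector with coordinates proportional to $w_i\exp(\mathrm{old}(Q')_i/\Gamma)$. This vector is known when $Q'$ begins.

Fix a slot $\tau$. Let $Q_k$ be the window of level $kS$ that contains $\tau$, let $w^k$ be its vector, and let $u^k=\mathrm{old}(Q_{k-1})$. Then $\ell(\tau)\le\sum_{k=1}^n(u^k+\mathrm{new}(Q_{k-1}))$. The normalizing factors telescope, and $u^k_i\le\Gamma$, so
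\[
\frac1m\sum_i\exp\Big(\sum_k u^k_i/\Gamma\Big)=\prod_k\ip{w^k}{\exp(u^k/\Gamma)}\le\prod_k\Big(1+\frac{2\ip{w^k}{u^k}}{\Gamma}\Big)\le\exp\Big(\frac{8nSH}{\Gamma}\Big).
\]
Hence $\|\ell(\tau)\|_\infty\le\Gamma\ln m+O(nSH)$. Since $nSH\le\log(4D)/\log K+SH$ and $\Gamma=O(K^{69}\log m)$, this proves~\eqref{eq:K}.

To obtain~\eqref{eq:main}, take $K=\lfloor(\log D/\log^2m)^{1/70}\rfloor$. If this value is not large enough, then~\eqref{eq:main} is the known bound $O(\log(mD))$ of~\cite{AKPPW97} (see~\cite{ABE25} for routing).
\end{proof}

\subsection{The Algorithm for One Band}

Fix $Q$ and $w$. From now on, all jobs belong to the instance of $Q$.

A \emph{feasible solution} for a set of jobs picks for each job $j$ a convex combination $y_j$ of its options, so that every machine has load at most $1$ in every slot. The \emph{cost} of $j$ in this solution is $o_j=\ip{w}{y_j}$. The \emph{peak} of the solution is the largest total cost of the jobs alive in one slot. It is at most $1$.

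For a window $W\subseteq Q$, let $\Lambda(W)$ be the smallest peak of a feasible solution for the jobs that have arrived so far and whose home lies inside $W$. The algorithm can compute this number. It never decreases over time, and $0\le\Lambda(U)\le\Lambda(W)\le1$ for $U\subseteq W$.

\paragraph{Bursts.}
Consider a window $W\subseteq Q$ whose level is in the band, and let $U_1,\ldots,U_N$ be its subwindows one level lower. A job $j$ with home $W$ starts in some $U_{b_j}$ and ends in some $U_{e_j}$, where $b_j<e_j$. Put $I_j=\{b_j+1,\ldots,e_j\}$. We say that $j$ \emph{spans} $U_b$ if $b_j<b<e_j$. \emph{Burst} $b$ consists of the jobs with home $W$ and $b_j=b$. We use two facts repeatedly:
\begin{itemize}
\item All jobs of burst $b$ are alive in the last slot of $U_b$.
\item All jobs with $t\in I_j$ are alive in the first slot of $U_t$.
\end{itemize}
A job $j$ of burst $b$ is \emph{exempt} if one of the following conditions holds, and \emph{regular} otherwise.
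\begin{description}
\item[(E1)] At the beginning of the step in which $j$ starts, $\Lambda(W)\ge\Lambda(U_b)+\eta$.
\item[(E2)] Every feasible solution for the jobs of burst $b$ up to and including $j$ has total cost at least $\eta^2$.
\end{description}

\paragraph{Prices.}
Each window $W$ keeps its own prices. For $1\le t\le N$, let $x(t)$ be the sum of $p_j$ over the jobs with home $W$ and $t\in I_j$ that have been assigned so far. Define
\[
\beta(t)=\frac1m\exp(x(t)/\theta)\in\mathbb R^m,\qquad \pi(t)=K^{\ip{w}{x(t)}}+\eta^{-2}\|\beta(t)\|_1\in\mathbb R .
\]
We write $\beta(I)$ and $\pi(I)$ for the sums over $t\in I$. Each burst also keeps the sum $v$ of $p_j$ over its regular jobs, the probability vector $q=\exp(v/\theta)/\Phi$ with $\Phi=\|\exp(v/\theta)\|_1$, and a multiplier $V$ that is initially $1$.

\paragraph{The assignment rule.}
When job $j$ arrives, choose the option $p_j$ that minimizes
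\[
\alpha_j=\begin{cases}
\ip{\pi(I_j)\,w+\beta(I_j)+Vq}{p_j}&\text{if $j$ is regular,}\\
\ip{\pi(I_j)\,w+\beta(I_j)}{p_j}&\text{if $j$ is exempt.}
\end{cases}
\]
The jobs of a burst are divided into consecutive \emph{phases}. Suppose that $j$ is regular and that the values $\alpha$ of all jobs in the current phase, including $j$ and the exempt jobs, sum to at least $11V$. Then the phase is \emph{completed}, $V$ is multiplied by $K$, and a new phase begins.

\subsection{Analysis}

Until the proof of Lemma~\ref{lem:band} we fix one window $W$. Sums over jobs range over jobs with home $W$. A superscript $j$ denotes a value just before $j$ is assigned, and we abbreviate $\pi_j=\pi^j(I_j)$. The prices $\pi(t)$ and $\beta(t)$ never decrease. Let $\Psi$ and $B$ be the final values of $\sum_t\pi(t)$ and $\sum_t\|\beta(t)\|_1$. The second sum starts at $N$, and job $j$ increases it by at most $2\alpha_j/\theta$.

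Given a feasible solution $y$, put $g_j=\ip{\beta^j(I_j)}{y_j}$. Put $r_j=V^j\ip{q^j}{y_j}$ if $j$ is regular, and $r_j=0$ otherwise. The assignment rule gives
\begin{equation}\label{eq:greedy}
\alpha_j\le o_j\pi_j+g_j+r_j .
\end{equation}
The jobs with $t\in I_j$ are alive together. Summing over the jobs covered by $y$, we get
\begin{equation}\label{eq:totals}
\sum_jo_j\pi_j\le\Psi,\qquad\sum_jg_j\le B\le\eta^2\Psi .
\end{equation}
It remains to control the terms $r_j$.

\begin{lemma}\label{lem:phase}
In a phase with multiplier $V$, $\ln\Phi$ grows by at most $24/\theta$. Every feasible solution that covers the phase has $\sum_jr_j\le2V$, where the sum is over the jobs of the phase.
\end{lemma}

\begin{proof}
A regular job increases $\ln\Phi$ by at most $2\ip{q^j}{p_j}/\theta$, and $\ip{q^j}{p_j}\le\min\{1,\alpha_j/V\}$. The values $\alpha_j$ of the regular jobs other than the last sum to less than $11V$. This proves the first claim, and shows that $\Phi$ at most doubles. Hence $q^j\le2q$ coordinatewise, where $q$ is the vector at the end of the phase. The jobs of the phase are alive together, so $\sum_jr_j\le2V\ip{q}{\sum_jy_j}\le2V$.
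\end{proof}

Let $F$ be the set of bursts that complete at least one phase. For $b\in F$, let $V_b$ be the multiplier of the last completed phase. The next lemma extracts from this phase a list of small costs $a_j$. The list does not depend on the feasible solution, and every feasible solution pays most of it, up to the terms $g_j$.

\begin{lemma}\label{lem:witness}
For each $b\in F$ there are a set $X_b$ of jobs of burst $b$ and numbers $a_j\ge0$ such that
\begin{equation}\label{eq:wit1}
6V_b\le\sum_{j\in X_b}a_j\pi_j\le11V_b,\qquad\sum_{j\in X_b}a_j\le11\eta^2,\qquad V_b\le\eta^2\Psi .
\end{equation}
Moreover, every feasible solution that covers burst $b$ satisfies
\begin{equation}\label{eq:wit2}
\sum_{j\in X_b}(a_j-o_j)^+\pi_j\le2V_b+\sum_{j\in X_b}g_j .
\end{equation}
\end{lemma}

\begin{proof}
Write $V=V_b$. Take the shortest prefix of the last completed phase with $\sum\alpha_j\ge11V$. Put $a_j=\alpha_j/\pi_j$ for its jobs, and then lower the last $a_j$ so that $\sum a_j\pi_j=11V$. Call a job of the prefix \emph{short} if $\pi_j<V/\eta^2$, and let $X_b$ consist of the other jobs of the prefix. Then $\sum_{X_b}a_j\le11\eta^2$. Inequality~\eqref{eq:wit2} follows from~\eqref{eq:greedy} and Lemma~\ref{lem:phase}.

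We claim that the short jobs have $\sum\alpha_j\le5V$. The phase ends with a regular job, so (E2) fails for that job. Thus some feasible solution covers the phase at total cost below $\eta^2$. In this solution the short jobs have $\sum o_j\pi_j\le V$ and $\sum r_j\le2V$.

To bound their terms $g_j$, let $j^\circ$ be a short job with the largest $e_j$. Then $I_j\subseteq I_{j^\circ}$ for all short $j$. Let $\bar\beta$ be the value of $\beta$ just before the last job of the prefix is assigned. The earlier jobs of the prefix have $\sum\alpha_j<11V$, so
\[
\sum_{j\text{ short}}g_j\le\|\bar\beta(I_{j^\circ})\|_1\le\|\beta^{j^\circ}(I_{j^\circ})\|_1+\frac{22V}{\theta}\le\eta^2\pi_{j^\circ}+V\le2V .
\]
The claim now follows from~\eqref{eq:greedy}. Therefore $\sum_{X_b}a_j\pi_j\ge6V$. In particular $X_b$ contains a job $j$, and $V\le\eta^2\pi_j\le\eta^2\Psi$.
\end{proof}

The following lemma is the main step of the analysis.

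\begin{lemma}\label{lem:key}
$\sum_{b\in F}V_b=O(\sqrt\eta\,\Psi)$.
\end{lemma}

\begin{proof}
\emph{Crowded pairs.}
For $b\in F$, let $\hat e_b$ be a median of the values $e_j$, $j\in X_b$, under the weights $a_j\pi_j$. Each of the sets
\[
X_b^-=\{j\in X_b:e_j\le\hat e_b\},\qquad X_b^+=\{j\in X_b:e_j\ge\hat e_b\}
\]
has weight at least $3V_b$. Define
\[
\nu_b(t)=\sum_{j\in X_b^-:\ t\in I_j}a_j\,\pi^j(t),
\]
and let $\pi^{(b)}$ be the value of $\pi$ at the end of burst $b$. The function $\nu_b$ vanishes unless $b<t\le\hat e_b$. By~\eqref{eq:wit1},
\[
3V_b\le\sum_t\nu_b(t)\le11V_b,\qquad\nu_b(t)\le11\eta^2\pi^{(b)}(t).
\]
Call a pair $(b,t)$ with $b\in F$ and $b<t$ \emph{crowded} if
\[
\sum_{b'\in F,\ b'<b}\nu_{b'}(t)>\sqrt\eta\,\pi^{(b)}(t).
\]
Fix $t$ and take the last $b$ for which $(b,t)$ is not crowded. Then $\sum_{b'\le b}\nu_{b'}(t)\le(\sqrt\eta+11\eta^2)\pi^{(b)}(t)$. Summing over $t$ gives
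\begin{equation}\label{eq:uncrowded}
\sum_{(b,t)\text{ not crowded}}\nu_b(t)\le2\sqrt\eta\,\Psi .
\end{equation}

\emph{Stages.}
Let $\Lambda_b$ be the value of $\Lambda(W)$ once all jobs that start in $U_1,\ldots,U_b$ have arrived, with $\Lambda_0=0$. For an integer $0\le k\le1/\eta$, let
\[
F_k=\{b\in F:\ k\eta\le\Lambda_{b-1}\le\Lambda_b<(k+1)\eta\}.
\]
At most $1/\eta$ bursts of $F$ lie in no $F_k$. By~\eqref{eq:wit1}, their values $V_b$ sum to at most $\eta\Psi$.

Fix a nonempty $F_k$. Let $y$ be a feasible solution that attains $\Lambda_b$ for the last $b\in F_k$. It covers all bursts up to this one, and its peak is below $(k+1)\eta$. Below, $o_j$ and $g_j$ refer to $y$.

Every $b\in F_k$ contains a regular job, for which (E1) fails. So $\Lambda(U_b)>\Lambda_{b-1}-\eta\ge(k-1)\eta$ by the end of $U_b$. Hence there is a slot of $U_b$ in which the jobs with home inside $U_b$ cost more than $(k-1)\eta$ under $y$. The jobs that span $U_b$ are also alive in this slot. Therefore
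\begin{equation}\label{eq:span}
\sum_{j\text{ spans }U_b}o_j\le2\eta\qquad\text{for all }b\in F_k .
\end{equation}

\emph{The crowded indices of a stage have small total price.}
Let $J$ be the set of jobs that span $U_b$ for some $b\in F_k$. A job $j\in J$ with $t\in I_j$ spans $U_b$ either for the last $b\in F_k$ with $b<t$ or for the first $b\in F_k$ with $b\ge t$. By~\eqref{eq:span}, such jobs cost at most $4\eta$ in total. Thus $\sum_{j\in J}o_j\pi_j\le4\eta\Psi$.

Let $F'$ be the set of $b'\in F$ such that $b'<b<\hat e_{b'}$ for some $b\in F_k$. For $b'\in F'$ we have $X_{b'}^+\subseteq J$, and~\eqref{eq:wit2} gives
\[
3V_{b'}\le\sum_{j\in X_{b'}^+}o_j\pi_j+2V_{b'}+\sum_{j\in X_{b'}}g_j .
\]
Summing and using~\eqref{eq:totals}, we obtain $\sum_{b'\in F'}V_{b'}\le5\eta\Psi$.

Let $C$ be the set of $t$ such that $(b,t)$ is crowded for some $b\in F_k$, and let $b(t)$ be the last such $b$. If $b'<b(t)$ and $\nu_{b'}(t)>0$, then $b'<b(t)<t\le\hat e_{b'}$, so $b'\in F'$. By the definition of a crowded pair,
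\begin{equation}\label{eq:few}
\sum_{t\in C}\pi^{(b(t))}(t)\le\frac1{\sqrt\eta}\sum_{b'\in F'}11V_{b'}\le55\sqrt\eta\,\Psi .
\end{equation}

\emph{Summing up.}
Consider the sum of $\nu_b(t)$ over the crowded pairs with $b\in F_k$. Split each $a_j$ in it as $\min\{a_j,o_j\}+(a_j-o_j)^+$.

For fixed $t\in C$, every job in the sum either spans $U_{b(t)}$ or lies in $X_{b(t)}$. By~\eqref{eq:span} and~\eqref{eq:wit1}, the first parts of these jobs add up to at most $2\eta+11\eta^2\le3\eta$. Also $\pi^j(t)\le\pi^{(b(t))}(t)$ for these jobs. By~\eqref{eq:few}, the first parts contribute at most $165\eta^{3/2}\Psi$ in total. By~\eqref{eq:wit2} and~\eqref{eq:totals}, the second parts contribute at most $2\sum_{F_k}V_b+\eta^2\Psi$. Since $3V_b\le\sum_t\nu_b(t)$, we conclude that
\[
\sum_{b\in F_k}V_b\le166\,\eta^{3/2}\Psi+\sum_{b\in F_k}\ \sum_{t:\ (b,t)\text{ not crowded}}\nu_b(t).
\]
The lemma follows by summing over the at most $1+1/\eta$ values of $k$ and applying~\eqref{eq:uncrowded}.
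\end{proof}

\begin{lemma}\label{lem:window}
For every $t$ we have $\ip{w}{x(t)}\le2H$ and $\|x(t)\|_\infty\le K^{18}H$. In every burst, $\|v\|_\infty=O(H)$.
\end{lemma}

\begin{proof}
We first show that $\Psi\le N^2$. Take the offline optimum as the feasible solution, and let $R=\sum_jr_j$. The multipliers of the phases of burst $b$ sum to at most $2KV_b$ if $b\in F$, and to $1$ otherwise. By Lemmas~\ref{lem:phase} and~\ref{lem:key},
\[
R\le2N+4K\sum_{b\in F}V_b\le2N+O(K^{-3}\Psi).
\]
Since $N\le\Psi$, we have $R\le3\Psi$. Then~\eqref{eq:greedy} and~\eqref{eq:totals} give $\sum_j\alpha_j\le5\Psi$, and so $B\le N+10\Psi/\theta$.

Let $\delta_j=(\ip{w}{p_j}-o_j)^+\in[0,1]$ be the excess cost of $j$. By~\eqref{eq:greedy}, $\delta_j\pi_j\le g_j+r_j$. Let $\xi(t)$ be the sum of $\delta_j$ over the jobs with $t\in I_j$ assigned so far. The optimum pays at most $1$ for these jobs, so at all times
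\[
\xi(t)\le\ip{w}{x(t)}\le\xi(t)+1 .
\]
We have $K^{\delta}-1\le K\delta$ for $\delta\in[0,1]$. Hence job $j$ increases $\sum_tK^{\xi(t)}$ by at most $K\delta_j\pi_j$, and the final value of this sum is at most $N+K(B+R)$. It follows that
\[
\Psi\le KN+K^2(B+R)+K^{16}B=O(K^{16}N)+O(\Psi/K).
\]
For large $K$ this gives $\Psi\le K^{17}N\le N^2=K^{2H}$.

By the definition of the prices, $\ip{w}{x(t)}\le2H$ and $\|x(t)\|_\infty\le\theta\ln(mN^2)\le3\theta H\ln K\le K^{18}H$. Since $V_b\le\Psi$, a burst has at most $2H+2$ phases. Lemma~\ref{lem:phase} then gives $\|v\|_\infty\le\theta\ln\Phi\le\theta\ln m+24(2H+2)=O(H)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:band}]
Let $Q'=W_0\subset W_1\subset\cdots\subset W_S=Q$ be the windows between $Q'$ and $Q$. Every job counted in $\mathrm{old}(Q')$ or $\mathrm{new}(Q')$ has home $W_s$ for some $s\ge1$. Fix $s$, and let $b$ be the index with $W_{s-1}=U_b$ in $W_s$.

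A job with home $W_s$ that is counted in $\mathrm{old}(Q')$ has $b\in I_j$ or $b+1\in I_j$. So these jobs contribute at most $x(b)+x(b+1)$, where $x(N+1)=0$. Summing Lemma~\ref{lem:window} over $s$ proves both bounds on $\mathrm{old}(Q')$.

A job with home $W_s$ that is counted in $\mathrm{new}(Q')$ belongs to burst $b$. The regular ones contribute $O(H)$ to each machine. The exempt ones contribute at most $\|x(b+1)\|_\infty\le K^{18}H$. It remains to count the values of $s$ for which an exempt job starts in $Q'$.

At the beginning of $Q'$ we have $0\le\Lambda(W_0)\le\cdots\le\Lambda(W_S)\le1$, so (E1) holds for at most $\eta^{-1}$ values of $s$. If (E2) holds for a job with home $W_s$ that starts in $Q'$, then the optimum pays at least $\eta^2$ for jobs with home $W_s$ that are alive in the last slot of $Q'$. This can happen for at most $\eta^{-2}$ values of $s$. The exempt jobs therefore contribute at most $2K^{16}\cdot K^{18}H=2SH$.
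\end{proof}

\subsection{Removing the Assumptions}\label{sec:remove}

The reductions are the usual ones~\cite{AAFPW97,AKPPW97}, and each loses a constant factor.

\paragraph{Assumption 1.}
Maintain the optimum of the jobs seen so far, rounded up to a power of two. Whenever this guess changes, start a new copy of the algorithm, scaled by the guess. The guesses sum to at most $4\,\OPT$.

\paragraph{Assumption 2.}
Group the jobs by $\lfloor t_j/D\rfloor$ and run one copy for each group. A group lives within $2D$ consecutive slots, and each slot meets at most two groups. Splitting every slot in two gives the assumed form.

The bound~\eqref{eq:main} does not require knowing $D$ in advance. Use the guesses $m,m^2,m^4,\ldots$, and start a new copy when a duration exceeds the current guess. The expression in~\eqref{eq:main} grows geometrically along this sequence.

\section{Lower Bounds}

This section proves Theorems~\ref{thm:lower} and~\ref{thm:stairs}. We play against deterministic \emph{fractional} algorithms, which may split a job among machines. This also covers randomized algorithms. Their assignment probabilities define a fractional algorithm, and the expected maximum load is at least the maximum expected load.

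An \emph{$(h,M,T)$-adversary} is an adaptive strategy with the following guarantee, however its jobs are split. It uses at most $M$ machines and releases at most $T$ jobs, all of which end by time $T$. It stops at an integer time $t\le T-1$ and \emph{names} a machine $u$ such that:
\begin{enumerate}
\item[(i)] its jobs put an online load of at least $h$ on $u$ in slot $t+1$;
\item[(ii)] its jobs have an integral offline assignment of maximum load at most $1$ that leaves $u$ empty from slot $t+1$ on.
\end{enumerate}
Such an adversary proves a lower bound of $h$ whenever $m\ge M$ and $D\ge T$. It can also be run as a subroutine, at any starting time and on any $M$ machines.

\subsection{Two Eligible Machines}

\begin{lemma}\label{lem:base}
For every integer $r\ge0$ there is an $(r/2,\ 1+r(r+1)/2,\ (r+1)!)$-adversary $\mathcal P_r$. Its jobs have unit size and two eligible machines, and they end by time $r!$.
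\end{lemma}

\begin{proof}
\emph{Sequence definition.}
The adversary $\mathcal P_0$ names its only machine at time $0$. For $r\ge1$, $\mathcal P_r$ sets aside a machine $z$ and plays up to $r$ rounds of $(r-1)!$ slots each.

In a round it runs $\mathcal P_{r-1}$ on machines that differ from $z$ and have not been retired. When that run names $u$, it releases a unit job that may go to $u$ or $z$ and ends at time $r!$. If at least half of the job goes to $u$, it names $u$ and stops. Otherwise the job is \emph{rejected} and $u$ is retired. After the $r$-th rejection it names $z$.

\emph{Analysis.}
If $u$ is named, its load is at least $(r-1)/2+1/2$. If $z$ is named, it holds at least half of each of $r$ live jobs. This proves (i).

Offline, we use the assignments of the recursive runs, which occupy disjoint time intervals. A rejected job goes to its machine $u$, which is empty at that point and is never used again. A job that is not rejected goes to $z$. In both cases the named machine is left empty, which proves (ii).

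The adversary $\mathcal P_r$ needs $r$ more machines than $\mathcal P_{r-1}$. Its number of jobs satisfies $J_r\le r(J_{r-1}+1)$, so $J_r+1\le(r+1)!$.
\end{proof}

Theorem~\ref{thm:lower} follows by taking the largest $r$ with $1+r(r+1)/2\le m$ and $r!\le D$.

\subsection{Many Unrelated Machines}

The next lemma converts one adversary into a stronger one.

\begin{lemma}\label{lem:boost}
Suppose that an $(h,M,T)$-adversary $\mathcal A$ exists. Let $A,G,x$ be positive integers with $Ah\ge x$, and put $\gamma=2A+2$ and $n=T\gamma^{x+1}$. Then there is a $(Gx/2,M',T')$-adversary with
\[
M'=(n+1)(GM+2)^G,\qquad T'=GxM'\,\big(T(n+1)\big)^G .
\]
\end{lemma}

\begin{proof}
We may assume that $M$ and $T$ are integers. For $g=0,\ldots,G$ we build an adversary $\mathcal R_g$ that forces load $gx/2$, using $M_g$ machines and $T_g$ slots. The adversary $\mathcal R_0$ names a machine at once, so $M_0=T_0=1$.

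\emph{Sequence definition.}
The adversary $\mathcal R_g$ simulates one run of $\mathcal A$. We call the machines, slots and jobs of this run \emph{virtual}. Each virtual machine is represented by a \emph{pool} of $P=gM_{g-1}$ real machines. There are also $M_{g-1}+n$ \emph{spare} machines. Each virtual slot is represented by $n+1$ consecutive \emph{segments} of $T_{g-1}$ real slots.

Suppose that $\mathcal A$ releases a virtual job with size $p_v$ on each virtual machine $v$. We deliver it by repeating the following \emph{probe}. Each probe takes place in the next unused segment of the job's first virtual slot.
\begin{enumerate}
\item Run $\mathcal R_{g-1}$ on spare machines that have not been retired, until it names a machine $u$.
\item At the same time, release \emph{bundles} $s=1,\ldots,x$ one after another. Bundle $s$ has weight $f_s=\gamma^{s-x-1}$ and consists of $P$ jobs. Its $i$-th job has size $1/P$ on $u$, size $f_sp_v$ on the $i$-th machine of each pool $v$, and infinite size elsewhere. These jobs end when the last virtual slot of the virtual job ends.
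\item A bundle is \emph{accepted} if it adds at least $1/2$ to the load of $u$, and \emph{rejected} otherwise. At the first rejected bundle, retire $u$ and end the probe. If all $x$ bundles are accepted, then $\mathcal R_g$ names $u$ and stops.
\end{enumerate}
The delivery ends once its rejected bundles have total weight at least $2A$. This takes at most $2A\gamma^x\le\gamma^{x+1}$ probes. So there are at most $n$ probes in all, and the last segment of each virtual slot remains unused.

For each bundle of the delivery, multiply its weight by the fraction of the bundle that was placed in pool $v$. Let $\phi_v$ be the sum of these products. The delivery raises the average load of pool $v$ by $\phi_vp_v$. At least half of every rejected bundle goes to the pools, so $\sum_v\phi_v\ge A$. We report to $\mathcal A$ that its job was split in proportion to $(\phi_v)$. Thus each virtual job adds to the average load of a pool at least $A$ times what it adds to the load of the virtual machine.

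Suppose that $\mathcal A$ names $v$ at virtual time $t$. Throughout the last segment of virtual slot $t+1$, pool $v$ has average load at least $Ah\ge x$. If one of its machines has load at least $gx/2$, then $\mathcal R_g$ names it at the start of that segment. Otherwise, let $c$ be the number of its machines with load at least $x/2$. Then $xP\le cgx/2+Px/2$, so $c\ge P/g=M_{g-1}$. In this case $\mathcal R_g$ runs $\mathcal R_{g-1}$ on these machines in that segment, and names the same machine as that run.

\emph{Analysis.}
In each case the named machine has load at least $gx/2$, which proves (i).

For (ii), we first bound the weight of the accepted bundles in one delivery. If a probe ends with a rejected bundle of weight $f$, its accepted bundles weigh at most $f/(\gamma-1)$. Before the last probe, the rejected weight is below $2A$. In the last probe, the accepted weight is at most $\sum_sf_s\le1/(\gamma-1)$. So the total accepted weight is at most $(2A+1)/(\gamma-1)=1$.

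Now take the offline assignment that $\mathcal A$ guarantees. If $\mathcal R_g$ stopped during a delivery, first complete the virtual run with arbitrary answers. Assign the real jobs as follows.
\begin{itemize}
\item Every run of $\mathcal R_{g-1}$ uses its own offline assignment. These runs occupy distinct segments.
\item A rejected bundle goes entirely to its machine $u$. It has total size $1$ there, and $u$ is otherwise empty from then on.
\item The accepted bundles of a virtual job go to the pool of the virtual machine $v$ to which that job is assigned. They add at most $p_v$ to each machine of the pool, and only during the virtual slots of the job. So the bundles put load at most $1$ on every pool machine.
\end{itemize}
If $\mathcal R_g$ stops in a probe, no bundle is assigned to the named machine. Otherwise, no bundle occupies the named pool from virtual slot $t+1$ on, so the final run of $\mathcal R_{g-1}$, if there is one, has its machines to itself. This proves (ii).

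Finally, $T_g=T(n+1)T_{g-1}$ and $M_g=(gM+1)M_{g-1}+n$. Induction gives $M_g\le(n+1)(GM+2)^g\le M'$. The number of jobs satisfies $J_g\le(n+1)J_{g-1}+nxP\le(n+1)(J_{g-1}+xM')$, so $J_g\le gxM'(n+1)^g$. Hence both $T_G$ and $J_G$ are at most $T'$.
\end{proof}

We now apply Lemma~\ref{lem:boost} repeatedly, with the same value of $G$ each time.

\begin{lemma}\label{lem:iterate}
Let $G$ be a sufficiently large integer. Put $\lambda_1=\log G$, $\lambda_{k+1}=\max\{1,\log\lambda_k\}$ and $L_k=(5G)^{k-1}\cdot2G\log G$. For every $k\ge1$ there is an $(L_k/(300\lambda_k),\ 2^{L_k/G},\ 2^{L_k})$-adversary.
\end{lemma}

\begin{proof}
For $k=1$ use $\mathcal P_G$, which is a $(G/2,G^2,G^{2G})$-adversary.

Assume the claim for $k$, and write $L=L_k$. Apply Lemma~\ref{lem:boost} with $A=\lceil300\lambda_k\rceil$ and $x=\lfloor L/\log\gamma\rfloor-1$. Then $Ah\ge L\ge x$ and $n\le2^{2L}$. Since $L\ge2G\log G$ and $G$ is large, we have $x\ge L/(2\log\gamma)$ and
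\begin{align*}
\log M'&\le2L+1+L+G\log(2G)\le5L=L_{k+1}/G,\\
\log T'&\le\log(GL)+5L+G(3L+1)\le5GL=L_{k+1}.
\end{align*}
Also $\log\gamma\le\log(604\lambda_k)\le11\lambda_{k+1}$. The new adversary therefore forces load
\[
\frac{Gx}{2}\ge\frac{L_{k+1}}{20\log\gamma}\ge\frac{L_{k+1}}{300\lambda_{k+1}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stairs}]
Let $D$ be large and $k\le\log^*D$. Choose the largest $G$ with $L_k\le\log D$. Then $(\log D)^{1/(2k)}\le G\le\log D$. In particular $G$ is large and $G\ge k$, so replacing $G$ by $G+1$ changes $L_k$ by a bounded factor. Hence $L_k=\Theta(\log D)$. By Lemma~\ref{lem:iterate}, the competitive ratio is $\Omega(\log D/\lambda_k)$ whenever $\log m\ge(\log D)/G$.

For fixed $k$ we have $G=(\log D)^{1/k-o(1)}$ and $\lambda_k\le\log^{(k+1)}D$, which gives the first claim. For $k=\log^*D$ we have $\lambda_k=1$, which gives the second.
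\end{proof}

\section{Discussion and Open Problems}

We have not determined the ratio up to a constant for all $m$. Near the threshold, where $\log m=(\log D)^{1/2\pm o(1)}$, the bounds differ by a factor of at most $O(\log\log D)$. For $\log m\ge(\log D)^{1/2+\varepsilon}$ on unrelated machines, they differ by at most $O(\log\log\log D)$. We conjecture that Theorem~\ref{thm:stairs} is tight. That is, for $\log m=(\log D)^a$ with $1-1/k<a<1-1/(k+1)$, the ratio should be $\Theta(\log D/\log^{(k+1)}D)$. Corollary~\ref{cor:tight} proves the case $k=1$.

Lemma~\ref{lem:boost} depends on jobs whose sizes differ between machines, and we do not know whether restricted assignment has the same threshold. Our algorithm also uses exact departure times. It would be interesting to know whether a ratio of $o(\log D)$ is still possible when durations are predicted only to within a constant factor, and to find the dependence on $D$ for $\ell_p$ norms with fixed $p$.

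\end{document}
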